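\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Be}{\mathcal{B}e}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}

\title{Surprise Is Linear: A Short Proof of the Optimal Bonus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Kong, Liu, Schoenebeck and Xu determined how many points the last round
of an $n$-round match should carry in order to maximize the expected surprise of
spectators with a Beta prior. We give a short, self-contained proof of both their
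finite theorem and their asymptotic theorem. It rests on one identity: the
expected surprise is the expected product of the outcome of the match and a
linear score that does not depend on the bonus. Raising the bonus by one step
changes the outcome on only two events, so the change in surprise has only two
terms. The closed form for symmetric priors, the ``expected lead'' rule and the
linear-time algorithm are read off from these terms. The asymptotic theorem is
the continuous version of the same argument.
\end{abstract}

\section{Introduction}

A match that is settled early is dull to watch, and so is a match in which only
the last round counts. A designer who attaches a bonus to the last round has to
steer between the two. Huang, Kong, Liu, Schoenebeck and Xu~\cite{bonus} made
this problem precise and solved it.

\paragraph{Key Question}
The answers in~\cite{bonus} are compact, but they emerge from long cancellations
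among binomial coefficients, carried out separately for different priors. Can one
see them directly?

\paragraph{Types of Prior Beliefs}
The spectators put a prior $\Be(\alpha,\beta)$ on the first player's chance of
taking a round. Following~\cite{bonus}, we call it \emph{symmetric} if
$\alpha=\beta$, \emph{uniform} if $\alpha=\beta=1$, and \emph{certain} in the
limit where it concentrates at a point $p$.

\paragraph{Techniques}
Surprise is a sum of absolute changes in belief. The sign of each change is
known, because winning a round is always good news. We may therefore replace the
absolute value by multiplication with the $\pm1$ result of the round. The tower
property then eliminates the beliefs, and exchangeability sums what is left. No
belief is ever computed.

\begin{table}[ht]\centering
\begin{tabular}{lccc}
\toprule
 & Symmetric & Certain & General\\
\midrule
Score $X_n+aL-b$ & $b=0$ & $a=1,\ b=(2p-1)n$ & see \eqref{eq:ab}\\
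Gain has the sign of & $1-ax$ & $F(x)$ & see \eqref{eq:gain}\\
Optimal bonus & $\rd(1/a)$ & $\rd(\text{largest zero of }F)$ & $O(n)$ algorithm\\
\bottomrule
\end{tabular}
\caption{\textbf{From the score to the optimal bonus.} Here $L$ is the lead
before the last round, $X_n=\pm1$ is the result of that round, and $\rd$ rounds
to the parity of $n$. The gain is the change in expected surprise when the bonus
goes from $x-1$ to $x+1$.}
\label{tab}
\end{table}

\subsection{Results}
We prove the two main theorems of~\cite{bonus}. They appear here under their
original numbers, as Theorems~\ref{thm:finite} and~\ref{thm:asym}.
Table~\ref{tab} outlines the finite case. The proof also explains the form of the
answers.

\paragraph{Insight 1. The symmetric formula is an exchange rate.}
In the score $X_n+aL-b$, the last round weighs $1/a$ times as much as an ordinary
round. The closed form of~\cite{bonus} is exactly this number, rounded.

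\paragraph{Insight 2. The expected lead centers the score.}
For a certain prior, the score is the first player's margin in rounds minus its
mean $(2p-1)n$. This is how the expected lead enters the problem.

\subsection{Related Work}
The measure of surprise is due to Ely, Frankel and Kamenica~\cite{efk}. The model
and both theorems are due to Huang et al.~\cite{bonus}, whose proof is the only
earlier one we know. Huang, Lu, Guo and Kong~\cite{snitch} later treated a
different game, of random length, by solving recurrences for the beliefs.

The proof in~\cite{bonus} compares consecutive rounds to reduce the problem to
the last two, and splits their surprise into four explicit beta-binomial
expressions. Its asymptotic part estimates ratios of Gamma functions,
approximates the four expressions one at a time, and locates the maximum through
a discriminant. We need none of these steps. We do keep several elementary
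devices from~\cite{bonus}: comparing neighboring bonuses and rounding, using
concavity to count the zeros of $F$, the test points that localize the zeros of
$F$ and $G$, and the running sum in the algorithm.

Our starting point is modeled on a classical argument about Boolean functions.
The influences of a monotone function are its degree-one Fourier coefficients, so
its total influence is $\E[f(X)\sum_iX_i]$, which majority maximizes; see
O'Donnell's lectures~\cite[Section~1.3]{odonnell}. Lemma~\ref{lem:main} is an
analogue for surprise and for dependent rounds. The $1/n$ rate in
Claim~\ref{cl:tail} is also known, in stronger forms~\cite{df,janson}. We include
a short proof from the classical relation between binomial tails and Beta
variables, which is also used in~\cite{df}.

\section{Problem Statement}

Alice and Bob play $n\ge2$ rounds. Each of the first $m:=n-1$ rounds gives its
winner one point, and the last gives $x$ points, where
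\[
x\in\mathcal X(n):=\{x\in\mathbb Z:\ 0\le x\le n,\ x\equiv n \pmod 2\}.
\]
Put $X_i=1$ if Alice takes round $i$ and $X_i=-1$ otherwise. Write
$L_i:=X_1+\dots+X_i$ and $L:=L_m$. Alice's final margin $L+xX_n$ is odd, so there
are no ties, and the indicator that she wins the match is
\[
O_x:=\one[L+xX_n>0].
\]

\subsection{Optimization Goal}
The belief after round $i$ is $B_i:=\E[O_x\mid X_1,\dots,X_i]$, for $0\le i\le n$.

\begin{definition}[Surprise~\cite{efk,bonus}]
The expected overall surprise under bonus $x$ is
\[
V(x):=\sum_{i=1}^n\E|B_i-B_{i-1}|.
\]
\end{definition}

We seek a maximizer $x^*$ of $V$ on $\mathcal X(n)$. Maximizers need not be
unique, and a formula for $x^*$ asserts that the given value is one of them. Let
$\rd(y)$ be the unique integer in $[y-1,y+1)$ with the parity of $n$. This is
rounding to the nearest such integer, with ties broken downward.

\subsection{Model of Prior Belief}
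Draw $\theta\sim\Be(\alpha,\beta)$, where $\alpha\ge\beta\ge1$ after renaming the
players if necessary. Given $\theta$, Alice takes each round independently with
probability $\theta$. In particular, the $X_i$ are exchangeable. Set
\[
s:=\alpha+\beta,\qquad w:=\alpha-\beta,\qquad
\HH:=\sum_{i=1}^{m}\frac1{s+i-1}.
\]
After $j$ wins and $k$ losses the posterior is $\Be(\alpha+j,\beta+k)$. Hence
\begin{equation}\label{eq:M}
M_i:=\E[X_i\mid X_1,\dots,X_{i-1}]=\frac{w+L_{i-1}}{s+i-1}.
\end{equation}
The certain case is the limit $\alpha=\lambda p$, $\beta=\lambda(1-p)$,
$\lambda\to\infty$, with $n$ and $p\in[\frac12,1)$ fixed. In this limit the law
of the rounds, and with it each $V(x)$, converges to that of independent rounds
with $\theta=p$.

\subsection{Method Overview}
\begin{description}
\item[Step 1 (Linearize)] Write $V(x)$ as the expected product of $O_x$ and a
score that is free of $x$.
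\item[Step 2 (Two events)] Evaluate the score on the two events where neighboring
bonuses produce different winners.
\item[Step 3 (Sign change)] Find where the resulting expression changes sign.
\end{description}

\section{Main Technical Lemma}

\begin{lemma}[Surprise is linear in the outcome]\label{lem:main}
For every $x\in\mathcal X(n)$,
\[
V(x)=\E\big[O_x\,(X_n+aL-b)\big],
\]
where
\begin{equation}\label{eq:ab}
a:=\frac{s\HH}{m}-\frac1{s+m},\qquad b:=w\HH+\frac{w}{s+m}.
\end{equation}
\end{lemma}

We first confirm that winning a round is good news.

\begin{claim}\label{cl:sign}
$|B_i-B_{i-1}|=(B_i-B_{i-1})X_i$ for $1\le i\le n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sign}]
Fix the first $i-1$ results and continue the match in two copies, one with
$X_i=1$ and one with $X_i=-1$. For $j>i$, let Alice take round $j$ when
$\xi_j\le M_j$, where the $\xi_j$ are independent, uniform on $[-1,1]$ and shared
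by the copies. Since $M_j$ increases with $L_{j-1}$, induction shows that every
round she takes in the second copy she also takes in the first. So $B_i$ is at
least as large after a win as after a loss, and $B_{i-1}$ is a weighted average
of these two values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The tower property gives $\E[B_iX_i]=\E[O_xX_i]$ and
$\E[B_{i-1}X_i]=\E[B_{i-1}M_i]=\E[O_xM_i]$. By Claim~\ref{cl:sign},
\begin{equation}\label{eq:round}
\E|B_i-B_{i-1}|=\E[O_x(X_i-M_i)].
\end{equation}
The outcome is symmetric in the first $m$ rounds, so by exchangeability
$\E[O_xX_j]=r:=\E[O_xL]/m$ for all $j\le m$. By \eqref{eq:M}, for $i\le m$ the
right side of \eqref{eq:round} is
\[
r-\frac{w\E[O_x]+(i-1)r}{s+i-1}=\frac{sr-w\E[O_x]}{s+i-1}.
\]
Summing over $i\le m$ and adding the term $i=n$, we get
\[
V(x)=\E\Big[O_x\Big(\HH\Big(\frac{sL}{m}-w\Big)+X_n-\frac{w+L}{s+m}\Big)\Big].
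\qedhere
\]
\end{proof}

\section{Finite Case}

\subsection{Results in Finite Case}

\begin{theorem}[{\cite[Theorem 4.1]{bonus}}]\label{thm:finite}
Let $\alpha\ge\beta\ge1$ and $n\ge2$.
\begin{itemize}
\item \textbf{Symmetric.} If $\alpha=\beta$, then
\[
x^*=\rd\bigg(\frac{n-1}{2\alpha\HH-\frac{n-1}{n+2\alpha-1}}\bigg).
\]
For the uniform prior this reads
$x^*=\rd\big((n-1)/(2\HH-\frac{n-1}{n+1})\big)$.

\item \textbf{Certain.} For $x\in[1,n+1)$,\footnote{This is the domain given in
Table~1 of~\cite{bonus}. The theorem there prints $[1,n-1]$, which can miss the
second zero, for example when $n=2$ and $p=0.9$.} let
\[
F(x):=(2np-n-(x-1))\,p^{x-1}+(n-2np-(x-1))\,(1-p)^{x-1},
\]
so that $F(1)=0$. If
\begin{equation}\label{eq:cond}
p>\tfrac12\quad\text{and}\quad n>\frac1{(\frac12-p)\ln\frac{1-p}{p}},
\end{equation}
then $F$ has exactly one other zero $\tilde x$, and $x^*=\rd(\tilde x)$.
Otherwise $x^*=\rd(1)$.

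If $c:=2np-n-2>0$ and $p>1/(1+(c+1)^{-1/c})$, then $|x^*-\rd(2np-n)|\le2$.

\item \textbf{General.} An optimal bonus can be computed with $O(n)$ arithmetic
operations.
\end{itemize}
\end{theorem}

\subsection{General Analysis}
Call $x$ a \emph{midpoint} if $x-1$ and $x+1$ both lie in $\mathcal X(n)$.
Raising the bonus from $x-1$ to $x+1$ changes the winner exactly when a player
trails by $x$ and then takes the last round. Let
\[
u_x:=\Pr[L=x,\ X_n=-1],\qquad v_x:=\Pr[L=-x,\ X_n=1].
\]
The outcome falls from $1$ to $0$ on the first event and rises from $0$ to $1$ on
the second. Lemma~\ref{lem:main} therefore gives the \emph{gain}
\begin{equation}\label{eq:gain}
\boxed{\,D(x):=V(x+1)-V(x-1)=u_x(1-ax+b)+v_x(1-ax-b).\,}
\end{equation}

\begin{claim}[Rounding]\label{cl:round}
Let $0<y<n+1$. If $D\ge0$ at the midpoints below $y$ and $D\le0$ at all other
midpoints, then $x^*=\rd(y)$.
\end{claim}

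\begin{proof}
We have $\rd(y)\in\mathcal X(n)$ and $\rd(y)-1<y\le\rd(y)+1$. So $V$ is
nondecreasing up to $\rd(y)$ and nonincreasing from there on.
\end{proof}

\subsection{Symmetric Case}
Here $b=0$, so $D(x)=(u_x+v_x)(1-ax)$. Since $\HH>m/(s+m)$ and $s\ge2$, we have
$a>\frac{s-1}{s+m}\ge\frac1{n+1}$. Claim~\ref{cl:round} gives $x^*=\rd(1/a)$,
which is the stated formula. \qed

\subsection{Certain Case}
As $\lambda\to\infty$ we have $s\HH\to m$, so \eqref{eq:gain} holds with $a=1$
and $b=(2p-1)n$. Put $q:=1-p$ and $k:=(m-x)/2$. Then
$u_x=\binom mk p^{k+x}q^{k+1}$ and $v_x=\binom mk p^{k+1}q^{k+x}$, whence
\[
D(x)=\binom mk(pq)^{k+1}F(x).
\]
To find the sign of $F$, put $\kappa:=\frac12\ln(p/q)$ and note that
\[
\frac{F(1+t)}{p^t+q^t}=b\tanh(\kappa t)-t .
\]
Condition \eqref{eq:cond} says that $b\kappa>1$. If it fails, the right side is
negative for all $t>0$, and Claim~\ref{cl:round} gives $x^*=\rd(1)$. If it holds,
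the right side is strictly concave on $t\ge0$, leaves the origin with positive
slope, and is negative at $t=b$. So $F$ has a single zero $\tilde x>1$, at which
it passes from positive to negative, and $\tilde x<b+1<n+1$.
Claim~\ref{cl:round} gives $x^*=\rd(\tilde x)$.

Finally, let $c=b-2>0$. The hypothesis on $p$ rearranges to $p^c>(c+1)q^c$, that
is, to $F(b-1)>0$. This forces \eqref{eq:cond} and $b-1<\tilde x<b+1$. Since
$\rd$ is nondecreasing and $\rd(b\pm2)=\rd(b)\pm2$, we get
$|x^*-\rd(b)|\le2$. \qed

\subsection{General Beta Prior Setting}
Write $(z)_j:=z(z+1)\cdots(z+j-1)$. By \eqref{eq:M}, each sequence of $j$ wins
and $n-j$ losses has probability $\pi_j:=(\alpha)_j(\beta)_{n-j}/(s)_n$. With
$k=(m-x)/2$ as before, $u_x=\binom mk\pi_{k+x}$ and $v_x=\binom mk\pi_{k+1}$.
Compute $a$, $b$, $(s)_n$ and the values $j!$, $(\alpha)_j$, $(\beta)_j$ for
$j\le n$, in $O(n)$ operations. Each gain \eqref{eq:gain} then costs $O(1)$. The
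running sums of the gains, starting with the empty sum, list the values of $V$ up
to an additive constant. The largest of them identifies $x^*$. This completes the
proof of Theorem~\ref{thm:finite}. \qed

\section{Asymptotic Case}

In a long match the average lead $L/m$ is close to $Y:=2\theta-1$. For a bonus of
about $\mu n$, Lemma~\ref{lem:main} thus suggests the definitions
\[
\tO:=\one[Y+\mu X_n>0],\qquad Z(\mu):=\E\big[\tO\,(X_n+AY-C)\big],
\]
where $A:=s\HH-1$ and $C:=w\HH$. When $A>0$ we also set
\[
\ell:=\frac{1+C}{A}=\frac{(\alpha-\beta)\HH+1}{(\alpha+\beta)\HH-1},\qquad
G(\mu):=(1+\mu)^w\Big(\frac{1+C}A-\mu\Big)+(1-\mu)^w\Big(\frac{1-C}A-\mu\Big).
\]
For fixed $\alpha,\beta$ and $n\to\infty$, we have $\HH\to\infty$ and
$\ell\to w/s$.

\begin{theorem}[{\cite[Theorem 5.1]{bonus}}]\label{thm:asym}
Fix $\alpha\ge\beta\ge1$. For each fixed $\mu\in(0,1)$,
\[
V(\rd(\mu n))=Z(\mu)\,\big(1+O(1/n)\big).
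\]
Once $n$ is large enough that $\beta\HH>1$, the function $Z$ has a unique
maximizer $\mu^*$ on $(0,1)$, with the following properties.\footnote{Two
provisos implicit in~\cite{bonus} are spelled out here. The proof there takes $n$
sufficiently large, and some such condition is needed: for $\alpha=\beta=1$ and
$n=3$ the symmetric formula gives $3/2$. Also, the strict bound $\mu^*<\ell$
requires $\alpha>\beta$, since the symmetric formula says that $\mu^*=\ell$.}
\begin{itemize}
\item \textbf{Symmetric.} If $\alpha=\beta$, then $\mu^*=\ell=1/(2\alpha\HH-1)$.
\item \textbf{Near-certain.} Let $\alpha=\lambda p$ and $\beta=\lambda(1-p)$ with
$\delta:=2p-1>0$, and let $0<\epsilon\le\delta/2$. If
\[
\lambda\ge\frac{\ln(2/\epsilon)}{\delta\ln(1+\delta/2)},
\]
then $\ell-\epsilon<\mu^*<\ell$. Here $\ell\to2p-1$ as $n\to\infty$.
\item \textbf{General.} $\mu^*$ is the only zero of $G$ in $(0,1)$, and
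$\mu^*<\ell$ if $\alpha>\beta$.
\end{itemize}
\end{theorem}

The approximation needs one estimate.

\begin{claim}\label{cl:tail}
Let $\theta$ have a fixed Beta law and, given $\theta$, let $S$ be binomial with
parameters $N$ and $\theta$. For fixed $\tau\in(0,1)$ and integers
$k=\tau N+O(1)$,
\[
\Pr[S\ge k]=\Pr[\theta>\tau]+O(1/N).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tail}]
Take $N$ uniform points in $[0,1]$, independent of each other and of $\theta$,
and let $S$ count those below $\theta$. Then $S\ge k$ exactly when the $k$th
smallest point $U$ is below $\theta$. So $\Pr[S\ge k]=\E[\Phi(U)]$, where
$\Phi(u):=\Pr[\theta>u]$. As $\Phi$ is bounded, and smooth near $\tau$,
\[
\Phi(u)=\Phi(\tau)+\Phi'(\tau)(u-\tau)+O\big((u-\tau)^2\big)
\quad\text{uniformly on }[0,1].
\]
Now take expectations, using that $U\sim\Be(k,N+1-k)$ has mean
$k/(N+1)=\tau+O(1/N)$ and variance less than $1/N$.
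\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
\emph{Approximation.} Let $x=\rd(\mu n)$ and condition on $X_1$ and $X_n$. Then
$\theta$ has one of three fixed Beta laws. Let $S$ count Alice's wins in the
other $N=n-2$ rounds, and put $\tau:=(1-\mu X_n)/2$. The event $O_x=1$ is
$S>(N-X_1-xX_n)/2=\tau N+O(1)$, and the event $\tO=1$ is $\theta>\tau$. By
Claim~\ref{cl:tail},
\[
\E[O_x-\tO\mid X_1,X_n]=O(1/n).
\]
Recall that $\E[O_xL]=m\E[O_xX_1]$. Also $am=A+O(1/n)$, $b=C+O(1/n)$ and
$A,C=O(\HH)$. Lemma~\ref{lem:main} now gives
\[
V(x)=\E[O_x(X_n+amX_1-b)]=\E[\tO(X_n+AX_1-C)]+O(\HH/n)=Z(\mu)+O(\HH/n),
\]
where the last step uses $\E[X_1\mid\theta,X_n]=Y$. To turn this into a relative
error, use $\E[Y]=w/s$ to write
\begin{equation}\label{eq:cov}
Z(\mu)=\E[\tO(X_n-Y)]+s\HH\,\Cov(\tO,Y).
\end{equation}
Neither the expectation nor the covariance depends on $n$. The covariance is
positive, because $\E[\tO\mid Y]$ is a nonconstant nondecreasing function of $Y$:
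it equals $0$, $\theta$ and $1$ on the three intervals cut out by $\pm\mu$. Hence
$Z(\mu)=\Theta(\HH)$, and the relative error is $O(1/n)$.

\medskip\noindent\emph{Derivative.} From now on let $\beta\HH>1$. This is
equivalent to $A>1+C$, so $0<\ell<1$. The density $\varphi$ of $Y$ is
proportional to $(1-y^2)^{\beta-1}(1+y)^w$, and splitting on $X_n$ gives
\[
Z(\mu)=\int_{-\mu}^1\frac{1+y}2\,(1+Ay-C)\,\varphi(y)\,dy
      +\int_{\mu}^1\frac{1-y}2\,(-1+Ay-C)\,\varphi(y)\,dy .
\]
Only the endpoints depend on $\mu$. So, in parallel with \eqref{eq:gain},
\[
Z'(\mu)=\frac{1-\mu}2\Big(\varphi(\mu)(1-A\mu+C)+\varphi(-\mu)(1-A\mu-C)\Big),
\]
which is a positive multiple of $G(\mu)$. If $w=0$, then $G(\mu)=2(1/A-\mu)$,
and the symmetric case follows.

\medskip\noindent\emph{Sign change.} Let $w>0$. On $[0,1)$ the function $G$ has
the sign of
\[
\psi(\mu):=\frac{A\,G(\mu)}{(1+\mu)^w+(1-\mu)^w}=1-A\mu+C\,T(\mu),
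\qquad T(\mu):=\tanh(w\artanh\mu).
\]
We have $\psi(0)=1$, and $\psi<0$ on $[\ell,1)$ because $T<1$. Moreover,
\[
T'=\frac{w(1-T^2)}{1-\mu^2}>0,\qquad T''=\frac{2T'\,(\mu-wT)}{1-\mu^2}.
\]
If $w\ge1$, then $T\ge\mu$ and $\psi$ is concave. If $w\le1$, then $T\le\mu$ and
$\psi$ is convex. A continuous concave or convex function with opposite signs at
the ends of an interval has exactly one zero in it. Thus $G$ has a single zero
$\mu^*$ in $(0,1)$, this zero is below $\ell$, and $Z$ strictly increases before
it and strictly decreases after it. This is the general case.

\medskip\noindent\emph{Near-certain priors.} For $0<\epsilon<\ell$, it follows
that $\mu^*>\ell-\epsilon$ if and only if
\[
G(\ell-\epsilon)=\epsilon\,(1+\ell-\epsilon)^w-(2C/A-\epsilon)(1-\ell+\epsilon)^w>0 .
\]
Solved for the exponent $w$, this is the detailed condition
in~\cite[Lemma~5.3]{bonus}. Now $w=\lambda\delta$, $\ell>w/s=\delta$ and $C/A<1$.
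For $\epsilon\le\delta/2$ and $\lambda$ as in the theorem, we conclude that
$G(\ell-\epsilon)>\epsilon(1+\delta/2)^{\lambda\delta}-2\ge0$.
\end{proof}

\paragraph{Remark}
Although the proof does not use this, our $Z$ is the same function as
$Z_{\alpha,\beta,n}$ in~\cite{bonus}. The density $f$ of $\theta$ satisfies
$(sY-w)f(\theta)=-2\frac{d}{d\theta}[\theta(1-\theta)f(\theta)]$, so integration
by parts turns \eqref{eq:cov} into the expression given there:
\[
Z(\mu)=(\HH+1)\int_{\frac{1-\mu}2}^{\frac{1+\mu}2}2\theta(1-\theta)f(\theta)\,d\theta
+\frac{\HH(1-\mu)^2(1+\mu)}4
\Big(f\big(\tfrac{1-\mu}2\big)+f\big(\tfrac{1+\mu}2\big)\Big).
\]

\section{Conclusion and Discussion}

Both theorems of~\cite{bonus} come from the identity $V(x)=\E[O_x(X_n+aL-b)]$, by
taking a difference in the finite case and a derivative in the asymptotic case.

The proof of the identity uses only two properties of the winning rule: it is
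nondecreasing in every round, and it is symmetric in the first $n-1$ rounds.
Among all such rules, the expected surprise is therefore maximized by declaring
Alice the winner exactly when $X_n+aL-b>0$. This rule belongs to the class
because $a>0$. It amounts to a bonus of $1/a$ together with a head start of $b/a$
points for Bob. For symmetric priors the head start vanishes, so no rule in the
class improves on the optimal bonus. Formula \eqref{eq:round} needs only
monotonicity, and it may help with the question, raised in~\cite{bonus}, of
letting the point values vary across all rounds.

\end{document}
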